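# Cyclic Colorings of Shift Graphs and the Ramsey Number $r_k(k+1,k+1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox asked how large the hypergraph Ramsey number $r_k(k+1,k+1)$ is. The best lower bound so far, due to Bai, Du, Hu, Liu and Wang, is $s_3(\lfloor k/2\rfloor-2)$, where $s_3$ is the $3$-color shift number. They deduce the explicit bound $(\operatorname{twr}_{\lfloor k/2\rfloor-4}(2))^2$.

We replace $3$-colorings of shift graphs by maps to $\mathbb Z_4$ that increase by $1$ or $2$ along every arc. This gives a strictly larger bound for every $k\ge 6$. For $k\ge16$ we obtain
$$r_k(k+1,k+1)>\bigl(\operatorname{twr}_{\lfloor k/2\rfloor-3}(2)\bigr)^2,$$
which adds one level to the tower. We also prove that the shift graph method cannot give more than $s_3(\lceil k/2\rceil)$. In particular, it cannot prove the conjectured tower height $k-O(1)$.

## 1. Introduction

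Write $[n]=\{1,\dots,n\}$, and let $K_n^{(k)}$ denote the complete $k$-uniform hypergraph on $n$ vertices. The Ramsey number $r_k(s,m)$ is the least $N$ for which each red/blue coloring of $\binom{[N]}k$ has a red $K_s^{(k)}$ or a blue $K_m^{(k)}$. Put $\operatorname{twr}_1(x)=x$ and $\operatorname{twr}_{i+1}(x)=2^{\operatorname{twr}_i(x)}$.

Erdős and Rado [5] bounded $r_k(s,s)$ from above by a tower of height $k$. When $s$ is large in terms of $k$, the stepping-up lemma [4] gives a lower bound of height $k-1$. The range of this lemma was extended by Conlon, Fox and Sudakov [2] and recently by Lysenstøen [6], but these versions do not reach $s=k+1$. That case is the subject of a problem of Fox (see [1, Problem 1.1]).

**Problem 1.1 (Fox).** Estimate $r_k(k+1,k+1)$.

The known tower-type lower bounds for this problem come from shift graphs, whose use in hypergraph Ramsey theory goes back to Duffus, Lefmann and Rödl [3]. The digraph $\operatorname{Sh}(N,\ell)$ has vertex set $\binom{[N]}\ell$ and an arc
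$$\{z_1,\dots,z_\ell\}\to\{z_2,\dots,z_{\ell+1}\}$$
whenever $z_1<\dots<z_{\ell+1}$. Let $s_3(\ell)$ be the largest $N$ for which its underlying graph is $3$-colorable.

Pudlák, Rödl and Wesley [10] proved that $r_k(k+1,k+1)\ge s_3(\lfloor k/4\rfloor)$. They conjectured that $r_k(k+1,k+1)$ is at least a tower of $k-O(1)$ twos. Bai, Du, Hu, Liu and Wang [1] then showed that, for $k\ge6$,
$$r_k(k+1,k+1)>s_3(\lfloor k/2\rfloor-2).\tag{1}$$
They also proved that, for $m\ge5$,
$$(\operatorname{twr}_{m-2}(2))^2\le s_3(m)\le \tfrac12\operatorname{twr}_{m-1}(2).\tag{2}$$
Finally, they asked whether $r_k(k+1,k+1)\ge s_3(k-O(1))$, and suggested refining the shift graph method.

In this paper we first improve (1). Let $C$ be the digraph on $\mathbb Z_4$ with arcs $x\to x+1$ and $x\to x+2$. A *cyclic coloring* of $\operatorname{Sh}(N,\ell)$ is a homomorphism to $C$, that is, a map $\phi:\binom{[N]}\ell\to\mathbb Z_4$ such that
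$$\phi(S')-\phi(S)\in\{1,2\}\quad\text{for every arc }S\to S'.$$
The *cyclic shift number* $c(\ell)$ is the largest $N$ for which such a map exists. It is finite by Ramsey's theorem.

**Theorem 1.2.** For every $k\ge2$, we have $r_k(k+1,k+1)>c(\lfloor k/2\rfloor)$.

Our bounds on $c(\ell)$ are stated in terms of posets. For a finite poset $P$, let $J(P)$ be the set of its down-sets, ordered by inclusion, and let $J^i$ be the $i$-th iterate of $J$. Let $B$ be the disjoint union of two $2$-element chains.

**Theorem 1.3.** For every $\ell\ge3$,
$$c(\ell)\ge|J^{\ell-2}(B)|>s_3(\ell-2).$$
For every $\ell\ge8$, we have $c(\ell)\ge(\operatorname{twr}_{\ell-3}(2))^2$.

Together these theorems improve (1) for every $k\ge6$, and they give the following explicit bound.

**Corollary 1.4.** For every $k\ge16$, we have $r_k(k+1,k+1)>(\operatorname{twr}_{\lfloor k/2\rfloor-3}(2))^2$.

This tower is one level higher than the explicit one in [1]. The corollary cannot be obtained from a better estimate of $s_3$: by the upper bound in (2), it exceeds the square of the exact value of the right side of (1).

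The tower height in Corollary 1.4 is still $k/2+O(1)$, so we do not settle the conjecture of [10]. Our last result shows that no refinement of the shift graph method can settle it.

For $X=\{x_1<\dots<x_k\}$ and $T\subseteq[k]$, write $X_T=\{x_t:t\in T\}$. Let $H$ be a digraph. An *$(H,\ell)$-rule* for $k$-sets is a map
$$\Psi:V(H)^{\binom{[k]}\ell}\to\{\text{red},\text{blue}\}.$$
Given a homomorphism $\phi:\operatorname{Sh}(N,\ell)\to H$, the rule colors each $X\in\binom{[N]}k$ by
$$\Psi\bigl((\phi(X_T))_{T\in\binom{[k]}\ell}\bigr).$$
The rule is *valid* if, for every $N$ and every such $\phi$, this coloring has no monochromatic $K_{k+1}^{(k)}$. A rule may inspect all $\ell$-subsets of $X$, and a proof of its validity may use all $k$-subsets of a $(k+1)$-set.

Let $\overrightarrow K_q$ be the loopless complete digraph on $q$ vertices, so that homomorphisms to $\overrightarrow K_q$ are proper $q$-colorings. The constructions of [10] and [1] are valid $(\overrightarrow K_3,\ell)$-rules with $\ell=\lfloor k/4\rfloor$ and $\ell=\lfloor k/2\rfloor-2$, respectively. Ours is a valid $(C,\lfloor k/2\rfloor)$-rule.

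**Theorem 1.5.** Let $k\ge2$, $1\le\ell\le k$ and $q\ge3$.

1. If there is a valid $(\overrightarrow K_q,\ell)$-rule for $k$-sets, then $\ell\le\lceil k/2\rceil$.
2. If there is a valid $(C,\ell)$-rule for $k$-sets, then $\ell\le\lceil k/2\rceil+1$.

Thus rules based on $3$-colorings give at most $s_3(\lceil k/2\rceil)$. For rules based on cyclic colorings, the value $\ell=\lfloor k/2\rfloor$ in Theorem 1.2 is within $2$ of the best possible.

## 2. Bounds for $c(\ell)$

In this section we prove Theorem 1.3. The first lemma is the down-set construction of Moshkovitz and Shapira [8] and of Milans, Stolee and West [7], in the form used in [1, Section 2]. We include its short proof.

**Lemma 2.1.** Let $P$ be a finite poset, let $m\ge1$, and let $N\le|J^{m-1}(P)|$. Then there is a map $\psi:\binom{[N]}m\to P$ such that $\psi(S)\not\ge\psi(S')$ for every arc $S\to S'$ of $\operatorname{Sh}(N,m)$.

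*Proof.* We use induction on $m$, for all $P$ simultaneously. For $m=1$, send $\{i\}$ to the $i$-th element of a linear extension of $P$.

For $m\ge2$, apply the induction hypothesis to $J(P)$ and obtain $\psi':\binom{[N]}{m-1}\to J(P)$. For $z_1<\dots<z_m$, the set
$$\psi'(\{z_2,\dots,z_m\})\setminus\psi'(\{z_1,\dots,z_{m-1}\})$$
is nonempty. Let $\psi(\{z_1,\dots,z_m\})$ be any of its elements.

If $S\to S'$ is an arc, then the down-set $\psi'(S\cap S')$ contains $\psi(S)$ and does not contain $\psi(S')$. Hence $\psi(S)\not\ge\psi(S')$. $\square$

The next lemma converts a map to $B$ into a cyclic coloring, at the cost of one unit of uniformity.

**Lemma 2.2.** For every $\ell\ge2$, we have $c(\ell)\ge|J^{\ell-2}(B)|$.

*Proof.* Let $N=|J^{\ell-2}(B)|$, and take $\psi:\binom{[N]}{\ell-1}\to B$ from Lemma 2.1. Label the two chains of $B$ by $0$ and $1$, and let $\varepsilon(R)$ be the label of the chain containing $\psi(R)$.

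If $R\to R'$ is an arc and $\varepsilon(R)=\varepsilon(R')$, then $\psi(R)<\psi(R')$. Since each chain has only two elements,
$$\varepsilon\text{ is not constant on any directed path }R\to R'\to R''.\tag{3}$$

An $\ell$-set $S$ corresponds to an arc $R\to R'$, where $R=S\setminus\{\max S\}$ and $R'=S\setminus\{\min S\}$. Define
$$\phi(S)=\begin{cases}2\varepsilon(R')+1&\text{if }\varepsilon(R)=\varepsilon(R'),\\ 2\varepsilon(R')&\text{otherwise,}\end{cases}$$
with values in $\mathbb Z_4$. An arc $S\to S'$ of $\operatorname{Sh}(N,\ell)$ corresponds to a directed path $R\to R'\to R''$.

First suppose that $\varepsilon(R')=\varepsilon(R'')$. Then $\varepsilon(R)\ne\varepsilon(R')$ by (3), so $\phi(S')-\phi(S)=1$.

Next suppose that $\varepsilon(R')\ne\varepsilon(R'')$. Then $\phi(S')=2\varepsilon(R')+2$ in $\mathbb Z_4$, while $\phi(S)$ is $2\varepsilon(R')$ or $2\varepsilon(R')+1$. So $\phi(S')-\phi(S)\in\{1,2\}$.

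Therefore $\phi$ is a cyclic coloring. $\square$

It remains to estimate $|J^j(B)|$. Let $w(P)$ be the largest size of an antichain in $P$, and write ${\downarrow}S$ for the down-set generated by $S$. We use two standard observations. The Sperner-type recursion in the second one was applied to arc graphs by Poljak and Rödl [9].

**Observation 2.3.** If $P$ is a proper induced subposet of $Q$, then $J(P)$ is isomorphic to a proper induced subposet of $J(Q)$.

*Proof.* Send $I\in J(P)$ to ${\downarrow}I$, formed in $Q$. Since ${\downarrow}I\cap P=I$, this map is an order embedding. Every maximal element of ${\downarrow}I$ lies in $P$. Hence ${\downarrow}\{x\}$ is not in the image when $x\in Q\setminus P$. $\square$

**Observation 2.4.** If $w(P)\ge n$, then $|J(P)|\ge2^n$ and $w(J(P))\ge\binom n{\lfloor n/2\rfloor}$.

*Proof.* Let $A$ be an antichain of size $n$. For $S\subseteq A$ we have ${\downarrow}S\cap A=S$. So $S\mapsto{\downarrow}S$ embeds the Boolean lattice on $A$ in $J(P)$. $\square$

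The starting point of the recursion is the following antichain.

**Lemma 2.5.** We have $w(J^3(B))\ge6$.

*Proof.* A down-set of $B$ is determined by the number of elements it takes from each chain. Hence $J(B)$ is the grid $\{0,1,2\}^2$.

A down-set of this grid is determined by its three column heights. Hence $J^2(B)$ is the set of triples $\lambda_1\lambda_2\lambda_3$ with $3\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge0$, ordered coordinatewise.

Each of the six down-sets of $J^2(B)$ below consists of $000,100,110,200,210$ and the five further elements listed.

| maximal elements | further elements |
|---|---|
| $330$ | $220,\ 300,\ 310,\ 320,\ 330$ |
| $222$ | $111,\ 211,\ 220,\ 221,\ 222$ |
| $311$ | $111,\ 211,\ 300,\ 310,\ 311$ |
| $320,\ 111$ | $111,\ 220,\ 300,\ 310,\ 320$ |
| $221,\ 300$ | $111,\ 211,\ 220,\ 221,\ 300$ |
| $310,\ 220,\ 211$ | $111,\ 211,\ 220,\ 300,\ 310$ |

These down-sets are distinct and all have size $10$, so they form an antichain in $J^3(B)$. $\square$

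*Proof of Theorem 1.3.* The first inequality is Lemma 2.2.

For the second, let $A_3$ be the three-element antichain. By [1, Theorem 1.3], $s_3(m)=|J^{m-1}(A_3)|$ for every $m\ge1$. The grid $J(B)$ properly contains the antichain $\{(0,2),(1,1),(2,0)\}$. Applying Observation 2.3 a total of $\ell-3$ times gives
$$|J^{\ell-2}(B)|>|J^{\ell-3}(A_3)|=s_3(\ell-2).$$

For the explicit bound, put $w_j=w(J^j(B))$. By Lemma 2.5 and Observation 2.4,
$$w_3\ge6,\qquad w_4\ge20,\qquad w_5\ge\binom{20}{10}=184756>2\operatorname{twr}_4(2).$$
We claim that $w_j\ge2\operatorname{twr}_{j-1}(2)$ for all $j\ge5$. Suppose this holds for $j$, and put $t=\operatorname{twr}_{j-1}(2)\ge65536$. Then
$$w_{j+1}\ge\binom{2t}t\ge\frac{4^t}{2t+1}\ge2\cdot2^t=2\operatorname{twr}_j(2),$$
which proves the claim. For $\ell\ge8$, it follows that
$$c(\ell)\ge|J^{\ell-2}(B)|\ge2^{w_{\ell-3}}\ge2^{2\operatorname{twr}_{\ell-4}(2)}=(\operatorname{twr}_{\ell-3}(2))^2.\qquad\square$$

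## 3. The lower bound for $r_k(k+1,k+1)$

*Proof of Theorem 1.2.* Put $\ell=\lfloor k/2\rfloor$ and $N=c(\ell)$, and fix a cyclic coloring $\phi$ of $\operatorname{Sh}(N,\ell)$. For $X=\{x_1<\dots<x_k\}\subseteq[N]$, define
$$\theta(X)=\phi(\{x_1,\dots,x_\ell\})+\phi(\{x_{\ell+1},\dots,x_{2\ell}\})\in\mathbb Z_4.$$
Color $X$ red if $\theta(X)\in\{0,1\}$, and blue if $\theta(X)\in\{2,3\}$. Two sets whose $\theta$-values differ by $2$ receive different colors.

Let $Y=\{y_1<\dots<y_{k+1}\}\subseteq[N]$. Since $2\ell+1\le k+1$, we may put
$$\begin{aligned}L&=\{y_1,\dots,y_\ell\},&L'&=\{y_2,\dots,y_{\ell+1}\},\\ R&=\{y_{\ell+1},\dots,y_{2\ell}\},&R'&=\{y_{\ell+2},\dots,y_{2\ell+1}\}.\end{aligned}$$
Both $L\to L'$ and $R\to R'$ are arcs. Moreover,
$$\begin{aligned}\theta(Y\setminus\{y_{2\ell+1}\})&=\phi(L)+\phi(R),\\ \theta(Y\setminus\{y_{\ell+1}\})&=\phi(L)+\phi(R'),\\ \theta(Y\setminus\{y_1\})&=\phi(L')+\phi(R').\end{aligned}$$
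These three values therefore have the form
$$x,\quad x+d_1,\quad x+d_1+d_2\qquad\text{with }d_1,d_2\in\{1,2\}.$$
If some $d_i$ equals $2$, then two consecutive values differ by $2$. Otherwise the first and last values differ by $2$. In both cases $Y$ is not monochromatic. Hence $r_k(k+1,k+1)>N$. $\square$

Corollary 1.4 follows by taking $\ell=\lfloor k/2\rfloor\ge8$ in Theorem 1.3.

The use of two blocks and three special subsets is due to [1], and the digraph $C$ is implicit in their proof. Under $(a,b)\mapsto2a+b$, the six feature transitions in their bond lemma are arcs of $C$, and their function $\Phi$ is the leading binary digit of a sum in $\mathbb Z_4$. They obtain the features from a proper $3$-coloring, which costs two vertices in each block. The improvement here comes from isolating $C$ and mapping into it through $B$, which costs one vertex in each block.

## 4. A limit of the shift graph method

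We deduce Theorem 1.5 from a statement about general digraphs.

**Definition 4.1.** Let $e\ge1$. A digraph $H$ has *delay $e$* if it has two sequences of vertices $(v_i^0)_{i\ge0}$ and $(v_i^1)_{i\ge0}$ such that:

- $v^p_{i+1}\to v^p_i$ is an arc for all $i\ge0$ and $p\in\{0,1\}$;
- both $v_0^0\to v_0^1$ and $v_0^1\to v_0^0$ are arcs;
- $v_i^0=v_i^1$ for all $i\ge e$.

**Theorem 4.2.** Let $k\ge2$, let $H$ have delay $e$, and let $\lceil k/2\rceil+e\le\ell\le k$. Then there is no valid $(H,\ell)$-rule for $k$-sets.

*Proof.* Put $a=\lfloor k/2\rfloor$ and $N=a+k+1$. Split $[N]$ into $U=[a]$ and $V=[N]\setminus U$, so that $|V|=k+1$. Let $V_0$ consist of the first $\ell-e$ elements of $V$. For $S\in\binom{[N]}\ell$, define
$$i(S)=|S\cap U|,\qquad p(S)=|S\cap V_0|\bmod2,\qquad\phi(S)=v^{p(S)}_{i(S)}.$$

*Step 1: $\phi$ is a homomorphism to $H$.* Consider the arc $S\to S'$ given by $z_1<\dots<z_{\ell+1}$. As $|U|<\ell$, we have $z_{\ell+1}\in V$.

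First suppose that $z_1\in U$. Then $i(S')=i(S)-1$. If $i(S)>e$, the superscripts do not affect $\phi(S)$ or $\phi(S')$. If $i(S)\le e$, then $S$ has at least $\ell-e=|V_0|$ elements in $V$. Hence $z_{\ell+1}\notin V_0$, and so $p(S')=p(S)$. In either case $\phi(S)\to\phi(S')$ is an arc.

Next suppose that $z_1\in V$. Then $i(S)=i(S')=0$. Since $2\ell\ge k+2e\ge k+1+e$, we have
$$|V\setminus V_0|=k+1-\ell+e\le\ell.$$
Also $|V_0|\le\ell$. Thus $z_1\in V_0$ and $z_{\ell+1}\notin V_0$. It follows that $p(S')\ne p(S)$, and again $\phi(S)\to\phi(S')$ is an arc.

*Step 2: the middle layer is monochromatic.* Suppose for contradiction that a valid rule exists, and let $\chi$ be the coloring it produces from $\phi$.

Write a $k$-set as $X=L\cup R$ with $L\subseteq U$ and $R\subseteq V$, and put $j=|L|$. For every $T\in\binom{[k]}\ell$ we have $i(X_T)=|T\cap[j]|$, and $p(X_T)$ is determined by $T$, $j$ and $R$. Hence $\chi(X)$ does not depend on the choice of $L$. We may therefore write
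$$\chi(L\cup R)=\chi_j(R),\qquad 0\le j\le a,\quad R\in\binom V{k-j}.$$

If $j=a$, then $|R|=\lceil k/2\rceil\le\ell-e$, so $i(X_T)\ge e$ for every $T$. The value $\phi(X_T)$ then depends only on $T$. Consequently $\chi_a$ is constant.

*Step 3: constancy passes to the layer below.* Suppose that $1\le j\le a$ and that $\chi_j$ is constant. Take any $R\in\binom V{k-j+1}$ and any $L\in\binom Uj$, and consider the $(k+1)$-set $L\cup R$.

Deleting an element of $R$ gives a set with the constant color of $\chi_j$. Deleting an element of $L$ gives a set with color $\chi_{j-1}(R)$. Since $L\cup R$ is not monochromatic, these two colors differ. As $R$ was arbitrary and there are only two colors, $\chi_{j-1}$ is constant.

By downward induction, $\chi_0$ is constant. Then $V$ spans a monochromatic $K_{k+1}^{(k)}$, a contradiction. $\square$

*Proof of Theorem 1.5.* Give $\overrightarrow K_q$ the vertex set $\{0,\dots,q-1\}$. The sequences
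$$(0,2,0,2,0,\dots)\quad\text{and}\quad(1,2,0,2,0,\dots)$$
show that it has delay $1$. The sequences
$$(0,2,0,2,0,\dots)\quad\text{and}\quad(2,1,0,2,0,\dots)$$
show that $C$ has delay $2$. Both parts now follow from Theorem 4.2. $\square$

## 5. Concluding remarks

The proof of Lemma 2.2 uses only property (3), which says that the $2$-coloring $\varepsilon$ has no monochromatic monotone path with three edges. Let $P_m(3,3)$ be the Ramsey number of this path in uniformity $m$. We have thus shown that, for $k\ge4$,
$$r_k(k+1,k+1)\ge P_{\lfloor k/2\rfloor-1}(3,3).$$

The conjecture of Pudlák, Rödl and Wesley, and the related question in [1], remain open. Step 3 of the proof of Theorem 4.2 applies to every two-coloring, so any construction must rule out pairs $(U,V)$ with the two properties established in Step 2. Rules based on shift graphs fail to do this once $\ell$ passes $k/2+O(1)$. This suggests the following weaker question.

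**Problem 5.1.** Is there a constant $\varepsilon>0$ such that $r_k(k+1,k+1)\ge\operatorname{twr}_{\lfloor(1/2+\varepsilon)k\rfloor}(2)$ for all large $k$?

## References

[1] H. Bai, L. Du, X. Hu, R. Liu and G. Wang, New tower-type lower bounds for hypergraph Ramsey numbers, arXiv:2606.24198 (2026).

[2] D. Conlon, J. Fox and B. Sudakov, An improved bound for the stepping-up lemma, *Discrete Appl. Math.* 161 (2013).

[3] D. Duffus, H. Lefmann and V. Rödl, Shift graphs and lower bounds on Ramsey numbers $r_k(l;r)$, *Discrete Math.* 137 (1995).

[4] P. Erdős, A. Hajnal and R. Rado, Partition relations for cardinal numbers, *Acta Math. Acad. Sci. Hungar.* 16 (1965).

[5] P. Erdős and R. Rado, Combinatorial theorems on classifications of subsets of a given set, *Proc. London Math. Soc.* (3) 2 (1952).

[6] C. Lysenstøen, Improving the stepping-up lemma for hypergraph Ramsey numbers, with proofs verified in Lean, arXiv:2612.00040 (2026).

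[7] K. G. Milans, D. Stolee and D. B. West, Ordered Ramsey theory and track representations of graphs, *J. Comb.* 6 (2015).

[8] G. Moshkovitz and A. Shapira, Ramsey theory, integer partitions and a new proof of the Erdős–Szekeres theorem, *Adv. Math.* 262 (2014).

[9] S. Poljak and V. Rödl, On the arc-chromatic number of a digraph, *J. Combin. Theory Ser. B* 31 (1981).

[10] P. Pudlák, V. Rödl and W. J. Wesley, A lower bound on the Ramsey number $R_k(k+1,k+1)$, *Advances in Combinatorics* 2026:3.
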